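\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The gradient property of generic steady and expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci solitons, $X$-Laplacian, Perelman entropy, Rigidity results}
\subjclass[2020]{53C25, 53E20, 58J35}

\begin{document}

\begin{abstract}
We prove that generic steady and expanding Ricci solitons are gradient under optimal conditions on the soliton field $X$ at infinity, with no assumption on the curvature. On a complete steady soliton whose Perelman entropy is bounded below, $X$ is a gradient as soon as $|X|=O(r^\gamma)$ for some $\gamma<1/2$. If $X$ is bounded and is not a gradient, then the entropy decreases at least as fast as that of $\mathbb{S}^1\times\erre^{m-1}$. On a complete expanding soliton, a field $X$ of at most linear growth is a gradient if and only if its curl vanishes at infinity. The proofs rest on transporting divergence-free vector fields along the diffusion of the $X$-Laplacian.
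\end{abstract}

\maketitle

\section{Introduction}

Ricci solitons are the self-similar solutions of the Ricci flow, and almost all that is known about them depends on the existence of a potential function. It is therefore a basic problem to decide when a potential exists. Let $(M,g)$ be a connected Riemannian manifold of dimension $m\geq2$. A \emph{generic Ricci soliton} $(M,g,X)$ is a solution of
\begin{equation}\label{sol}
\ricc+\frac12\mathcal{L}_Xg=\lambda g,
\end{equation}
where $X$ is a smooth vector field and $\lambda\in\erre$. It is called shrinking, steady or expanding according to whether $\lambda$ is positive, zero or negative. The metric $g$ is a \emph{gradient} soliton if \eqref{sol} can be solved with $X=\nabla f$.

Compact solitons are gradient by the work of Perelman \cite{Pe}. In the complete shrinking case the same was proved by Naber \cite{Na} for bounded curvature, and by Cheng and Zhang \cite{CZ} for Ricci curvature bounded below. Catino, Mastrolia, Monticelli and Rigoli \cite{CMMR} classified generic shrinking solitons under pinching conditions, working directly with the operator $\Delta_X=\Delta-g(X,\nabla\,\cdot\,)$.

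Much less is known when $\lambda\leq0$. Here a potential has been obtained from the equality case of the Harnack inequality, which needs a strong positivity condition on the curvature \cite{Ha,ChZ,Br}, or from entropy functionals on asymptotically flat manifolds \cite{OSW,Zh}. For asymptotically conical expanders, Bamler and Chen \cite{BC} showed that the gradient property is preserved under deformations. Some hypothesis is necessary, since there are homogeneous expanders which are not gradient \cite{La,BD}.

In this paper we impose conditions on $X$ at infinity and none on the curvature. We fix an origin $o\in M$, set $r=\operatorname{dist}(o,\cdot)$, and denote by $S$ the scalar curvature. Perelman's entropy at scale $\tau>0$ is
\begin{equation}\label{mu}
\mu(g,\tau)=\inf\left\{\int_M\tau\left(4|\nabla v|^2+Sv^2\right)-v^2\log v^2\right\}-\frac m2\log(4\pi\tau)-m,
\end{equation}
the infimum being over $v\in C^\infty_0(M)$ with $\int_Mv^2=1$. The noncollapsing condition $\inf_\tau\mu(g,\tau)>-\infty$ holds on every smooth blow-up limit of a Ricci flow on a closed manifold at a finite singular time. Our main result is the following steady counterpart of Naber's theorem.

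\begin{theorem}\label{thmA}
Let $(M,g,X)$ be a complete generic steady Ricci soliton with
\begin{equation}\label{gam}
|X|\leq C(1+r)^\gamma\qquad\text{for some }0\leq\gamma<\tfrac12.
\end{equation}
If $\inf_\tau\mu(g,\tau)>-\infty$, then $X=\nabla f$ for some $f\in C^\infty(M)$. More precisely, if $X$ is not a gradient, then there is a constant $C'$ such that
\begin{equation}\label{quant}
\mu(g,\tau)\leq C'-\frac{(1-2\gamma)^2}{18}\log\tau\qquad\text{for all }\tau\geq3.
\end{equation}
\end{theorem}

On a complete gradient steady soliton $S\geq0$ and $S+|\nabla f|^2$ is constant, so $\nabla f$ is bounded. Hence Theorem \ref{thmA} is a characterization: \emph{a complete noncollapsed steady soliton is gradient if and only if it has a soliton field satisfying \eqref{gam}.} For bounded fields we determine the exact amount of collapsing that is needed.

\begin{theorem}\label{thmB}
Let $(M,g,X)$ be a complete generic steady Ricci soliton. If $X$ is bounded and is not a gradient, then there is a constant $C'$ such that
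\[
\mu(g,\tau)\leq C'-\frac12\log\tau\qquad\text{for all }\tau\geq1.
\]
\end{theorem}

In the expanding case no condition on the entropy is required.

\begin{theorem}\label{thmC}
Let $(M,g,X)$ be a complete generic expanding Ricci soliton with $|X|\leq C(1+r)$. Then $X$ is a gradient if and only if $|dX^\flat|\to0$ as $r\to\infty$.
\end{theorem}

The growth condition in Theorem \ref{thmC} holds if $|\nabla X|$ is bounded, and it holds on every complete gradient expander. No conical structure at infinity is assumed.

\begin{rem}
The exponent $\frac12$ in \eqref{gam} and the coefficient $\frac12$ in Theorem \ref{thmB} are optimal, and the decay of the curl in Theorem \ref{thmC} cannot be replaced by boundedness; see Section \ref{sec5}. Our results fall short of a classification of generic solitons. They do not decide whether $X$ differs from a gradient by a Killing field when it grows like $\sqrt r$ or faster in the steady case, or when its curl does not decay in the expanding case.
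\end{rem}

The idea of the proofs is as follows. The field $X$ is a gradient if and only if it is orthogonal to all compactly supported divergence-free fields. We evolve such a field by an equation which keeps it divergence free, bounds it by the heat kernel of $\Delta_X$, and changes its pairing with $X$ only by an explicit factor. On a steady soliton the evolved field must decay almost like $\tau^{-1/2}$ relative to the heat kernel, unless entropy is lost at a logarithmic rate. The pairing therefore vanishes.

Several ingredients have known antecedents. The heat flow of $1$-forms along the Ricci flow was used by Ilmanen and Knopf \cite{IK}. The rate $\tau^{-1/2}$ reflects the spectral gap for divergence-free fields on gradient shrinkers, cf.\ \cite{CM}. Logarithmic Sobolev inequalities and hypercontractivity for heat kernel measures are used as in \cite{HN,Ba}. The use of cut-off functions to justify Perelman's formulas without curvature bounds follows the approach of Li and Wang \cite{LW} for gradient shrinkers.

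In Section \ref{sec2} we collect identities for $X$ and construct cut-off functions adapted to $\Delta_X$. Section \ref{sec3} contains the entropy formula and the transport of divergence-free fields. The theorems are proved in Section \ref{sec4}, and Section \ref{sec5} is devoted to examples and to an application to Killing fields.

\section{Geometry of the $X$-Laplacian}\label{sec2}

Throughout Sections \ref{sec2}--\ref{sec4}, $(M,g,X)$ is a complete generic soliton with
\begin{equation}\label{stand}
\lambda\leq0,\qquad|X|\leq C(1+r).
\end{equation}
We compute in a local orthonormal frame, identify vector fields with $1$-forms, and sum over repeated indices. The letter $C$ denotes constants which may change from line to line. Setting $A_{ij}=\frac12(\nabla_iX_j-\nabla_jX_i)$, equation \eqref{sol} reads
\begin{equation}\label{gradX}
\nabla_iX_j=\lambda\delta_{ij}-R_{ij}+A_{ij}.
\end{equation}
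In particular $\diver X=m\lambda-S$, and the formal adjoint of $\Delta_X$ is
\[
\Delta_X^*u=\Delta u+\diver(uX).
\]
We recall from \cite[Theorem 1.1 and Proposition 2.2]{CMMR} that, for some $\delta>0$,
\begin{equation}\label{cmmr}
S\geq m\lambda\ \text{ on }M,\qquad\Delta_Xr\leq C+|\lambda|r\ \text{ on }M\setminus B_\delta(o).
\end{equation}
Inequalities for distance functions hold pointwise away from the cut locus, and weakly across it.

On $1$-forms we consider the operator
\[
L\alpha=-(dd^*+d^*d)\alpha-\mathcal{L}_X\alpha,
\]
which satisfies $L\,d\varphi=d\,\Delta_X\varphi$ for every function $\varphi$.

\begin{lemma}\label{lemid}
With $\Delta$ the rough Laplacian, we have
\begin{align}
(L\alpha)_i&=\Delta\alpha_i-\nabla_X\alpha_i-\lambda\alpha_i-A_{ij}\alpha_j,\label{L}\\
LX&=-2\lambda X,\label{LX}\\
\lambda X_i&=\tfrac12\nabla_i\left(S+|X|^2\right)-\nabla_jA_{ji}+X_jA_{ji}.\label{ham}
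\end{align}
\end{lemma}

\begin{proof}
By the Weitzenb\"ock formula,
\[
(L\alpha)_i=\Delta\alpha_i-R_{ij}\alpha_j-\nabla_X\alpha_i-\alpha_j\nabla_iX_j,
\]
and \eqref{gradX} gives \eqref{L}. Next, $\nabla_j\nabla_iX_j=-\nabla_iS+R_{ij}X_j$. The divergence of \eqref{sol} and the contracted Bianchi identity then yield $\Delta X_i=-R_{ij}X_j$. Since $(\mathcal{L}_XX^\flat)_i=2\lambda X_i-2R_{ij}X_j$, we obtain \eqref{LX}. The same two identities give $2\nabla_jA_{ji}=\nabla_iS-2R_{ij}X_j$, while by \eqref{gradX}
\[
\nabla_i|X|^2=2\lambda X_i-2R_{ij}X_j-2X_jA_{ji}.
\]
Eliminating $R_{ij}X_j$ proves \eqref{ham}.
\end{proof}

Let $P_\tau$ be the diffusion semigroup of $\Delta_X$. Its Bakry--\'Emery curvature is $\ricc+\frac12\mathcal{L}_Xg=\lambda g$. We use the following standard consequences, which are valid on complete manifolds for drifts that need not be gradients \cite[Chapter 2, in particular Theorem 2.3.1]{Wa}. We have $P_\tau1=1$ and
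\begin{equation}\label{BE}
|\nabla P_\tau\varphi|\leq e^{-\lambda\tau}P_\tau|\nabla\varphi|.
\end{equation}
Moreover, when $\lambda=0$,
\begin{align}
P_\tau(\varphi^2\log\varphi^2)-P_\tau\varphi^2\,\log P_\tau\varphi^2&\leq4\tau P_\tau|\nabla\varphi|^2,\label{LSI}\\
P_\tau\varphi^2-(P_\tau\varphi)^2&\leq2\tau P_\tau|\nabla\varphi|^2.\label{Poin}
\end{align}
By approximation, \eqref{BE} holds for Lipschitz functions, and \eqref{LSI}, \eqref{Poin} hold for bounded locally Lipschitz functions.

\begin{lemma}\label{lemmom}
For $\tau\geq0$,
\begin{equation}\label{mom}
P_\tau r^2(o)\leq C(1+\tau)^2\ \text{ if }\lambda=0,\qquad P_\tau r^2(o)\leq Ce^{2|\lambda|\tau}\ \text{ if }\lambda<0.
\end{equation}
Furthermore, if $x\in M$ and $\rho=\operatorname{dist}(x,\cdot)$, then
\begin{equation}\label{momx}
P_\tau\rho^2(x)\leq C\tau\,(1+r(x))^2\qquad\text{for }0\leq\tau\leq1,
\end{equation}
with $C$ independent of $x$.
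\end{lemma}

\begin{proof}
By \eqref{cmmr}, $\Delta_Xr^2\leq C+Cr+2|\lambda|r^2$ on $M$. The right-hand side is a concave increasing function of $r^2$. By It\^o's formula and Jensen's inequality, $P_\tau r^2(o)$ is bounded by the solution of $y'=C+C\sqrt y+2|\lambda|y$ with $y(0)=1$. This gives \eqref{mom}.

For \eqref{momx} we argue as in the mean curvature comparison of \cite{WW}. Along a minimizing unit speed geodesic $\sigma(s)$ issuing from $x$, the Riccati inequality and \eqref{sol} give
\[
(s^2\Delta\rho)'\leq m-1-s^2\ricc(\dot\sigma,\dot\sigma)=m-1-\lambda s^2+s^2\,g(X,\dot\sigma)'.
\]
Integrating, and integrating the last term by parts, we find
\[
\Delta_X\rho\leq\frac{m-1}{\rho}+\frac{|\lambda|}3\rho+\max_\sigma|X|.
\]
Since $r\leq r(x)+\rho$ on $\sigma$, it follows from \eqref{stand} that $\Delta_X\rho^2\leq C\big((1+r(x))^2+\rho^2\big)$. It\^o's formula and Gronwall's lemma conclude the proof.
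\end{proof}

\begin{proposition}\label{propcut}
There are compactly supported $C^2$ functions $0\leq\eta_k\leq1$ such that $\eta_k=1$ on any given compact set for large $k$, and
\begin{equation}\label{cut}
\eps_k:=\sup_M\big(|\nabla\eta_k|+|\Delta_X\eta_k|\big)\to0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{momx} there is $\tau_0\in(0,1]$ such that $|P_\tau r-r|\leq\frac12(1+r)$ for $\tau\leq\tau_0$. Let
\[
\psi=1+\frac1{\tau_0}\int_0^{\tau_0}P_\tau r\,d\tau.
\]
Then $\frac12(1+r)\leq\psi\leq\frac32(1+r)$, and $|\nabla\psi|\leq C$ by \eqref{BE}. Moreover $\Delta_X\psi=(P_{\tau_0}r-r)/\tau_0$ weakly. The right-hand side is Lipschitz, so $\psi\in C^2(M)$, and $|\Delta_X\psi|\leq C\psi$. Thus $\log\psi$ is proper, and both its gradient and its $X$-Laplacian are bounded. It suffices to take $\eta_k=\chi(k^{-1}\log\psi)$, where $\chi:\erre\to[0,1]$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$.
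\end{proof}

\section{Some analytic results}\label{sec3}

Let $u=u(\tau,\cdot)$ be the heat kernel based at $o$, so that $P_\tau\varphi(o)=\int_M\varphi u$. It is smooth and positive for $\tau>0$, it has unit mass, and $\partial_\tau u=\Delta_X^*u$. We write
\[
u=e^{-\ell},\qquad\ricc_\ell=\ricc+\hess(\ell),\qquad\|\cdot\|_p^p=\int_M|\cdot|^p\,u.
\]
Note that these norms depend on $\tau$.

\subsection*{The entropy formula}

\begin{proposition}\label{propI}
The function $I(\tau)=\int_M(|\nabla\ell|^2+S)u$ is finite and locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{Ibound}
\int_M\left(|\nabla\ell|^2+|S|\right)u\leq C\left(1+\frac1\tau\right).
\end{equation}
For almost every $\tau$ we have $\|\ricc_\ell\|_2<\infty$ and
\begin{equation}\label{Iprime}
I'=2\lambda I-2\|\ricc_\ell\|_2^2,\qquad I=\int_M(\operatorname{tr}\ricc_\ell)\,u.
\end{equation}
\end{proposition}

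\begin{proof}
Set $e=|\nabla\ell|^2+S-m\lambda$, so that $e\geq|\nabla\ell|^2$ by \eqref{cmmr}. Set also
\[
w=2\Delta\ell-|\nabla\ell|^2+S=2\operatorname{tr}\ricc_\ell-e-m\lambda.
\]
Let $\Phi_s$ be the local flow of $X$. The metrics $e^{-2\lambda s}\Phi_s^*g$ form a Ricci flow after a change of the time variable, and $u$ corresponds to a solution of its conjugate heat equation. Perelman's pointwise identity \cite[Sections 1 and 9]{Pe} therefore takes the form
\begin{equation}\label{per}
(\partial_\tau-\Delta_X^*)(wu)=\left(2\lambda w-2|\ricc_\ell|^2\right)u.
\end{equation}
We also note that, for compactly supported $\zeta$, an integration by parts gives
\begin{equation}\label{parts}
\int_M\zeta(e+m\lambda)u=\int_M\zeta(\operatorname{tr}\ricc_\ell)u+\int_Mg(\nabla\zeta,\nabla\ell)u.
\end{equation}

Let $\eta=\eta_k$ with $\eps_k\leq1$, and define
\[
a(\tau)=\int_M\eta^4wu,\qquad G(\tau)=\int_M\eta^4|\ricc_\ell|^2u.
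\]
The constants below do not depend on $k$ or $\tau$. By the Cauchy--Schwarz inequality, $\int\eta^2|\operatorname{tr}\ricc_\ell|u\leq\sqrt{mG}$. Taking $\zeta=\eta^2$ in \eqref{parts} and using $2\eta|\nabla\eta||\nabla\ell|\leq\frac12\eta^2e+2\eps_k^2$, we get $\int\eta^2eu\leq C(1+\sqrt G)$. Hence
\begin{equation}\label{wbound}
|a|\leq\int_M\eta^2|w|u\leq C\big(1+\sqrt G\big).
\end{equation}
Taking instead $\zeta=\eta^4$, we get
\begin{equation}\label{alower}
a=\int_M\eta^4(e+m\lambda)u-2\int_Mg(\nabla\eta^4,\nabla\ell)u\geq\frac12\int_M\eta^4eu-C.
\end{equation}
By \eqref{per},
\begin{equation}\label{aprime}
a'=2\lambda a-2G+\int_M(\Delta_X\eta^4)wu,\qquad|\Delta_X\eta^4|\leq16\eps_k\eta^2.
\end{equation}
From \eqref{wbound} and \eqref{aprime} we deduce $a'\leq-G+C$, and then $a'\leq-a^2/C+C$. The latter inequality implies $a\leq C(1+1/\tau)$ for all $\tau>0$. Together with \eqref{alower} and Fatou's lemma, this proves \eqref{Ibound}.

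Since $a\geq-C$, the inequality $a'\leq-G+C$ bounds the integral of $G$ over any compact subinterval of $(0,\infty)$, uniformly in $k$. So $\|\ricc_\ell\|_2^2$ is locally integrable in $\tau$. Now let $k\to\infty$. By \eqref{alower} and \eqref{Ibound}, $a(\tau)\to I(\tau)$ for every $\tau$, with locally uniform bounds. By \eqref{wbound}, the last integral in \eqref{aprime} tends to zero in $L^1_{\rm loc}(0,\infty)$. This proves the first identity in \eqref{Iprime}, and the second follows from \eqref{parts} with $\zeta=\eta_k$.
\end{proof}

For a steady soliton we measure the distance of $(g,\ell)$ from a gradient shrinker by the scale-invariant quantity
\begin{equation}\label{theta}
\theta(\tau)=\tau\left\|\ricc_\ell-\frac{g}{2\tau}\right\|_2.
\end{equation}

\begin{proposition}\label{propW}
Assume $\lambda=0$ and \eqref{gam}. Then, for all $\tau\geq1$,
\begin{equation}\label{W}
2\int_1^\tau\theta(s)^2\,\frac{ds}s\leq C-\mu(g,\tau).
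\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\mu(g,\tau_1)>-\infty$ for some $\tau_1$, as otherwise there is nothing to prove.

We first show that $\int|\ell|u$ is locally bounded in $\tau$. By \eqref{cmmr} and \eqref{gam}, $\Delta r\leq C(1+r)^{1/2}$ outside $B_\delta(o)$. Therefore $\operatorname{vol}B_R(o)\leq C\exp(CR^{3/2})$, and $e^{-r^2}$ is integrable. For every $t\geq0$ we have
\begin{equation}\label{young}
-t\log t\leq r^2t+e^{-r^2}.
\end{equation}
With $t=u$, this and \eqref{mom} control the positive part of $\ell u$. For the negative part, use the normalization $v$ of $\eta_k\sqrt u$ as a test function in \eqref{mu} at the scale $\tau_1$. By \eqref{Ibound}, $\int v^2\log v^2$ is bounded above, uniformly for large $k$ and locally uniformly in $\tau$. By \eqref{young}, the same is then true of $\int(v^2\log v^2)^+$. Fatou's lemma proves the claim.

Thus $H(\tau)=\int\ell u$ is finite. A direct computation gives
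\[
(\partial_\tau-\Delta_X^*)(\ell u)=\left(|\nabla\ell|^2+S\right)u.
\]
Multiplying by $\eta_k$, integrating, and using \eqref{cut}, we obtain $H'=I$. Set
\[
W(\tau)=\tau I+H-\frac m2\log(4\pi\tau)-m.
\]
The same test functions, now at the scale $\tau$, show that $W(\tau)\geq\mu(g,\tau)$. Finally, by \eqref{Iprime},
\[
W'=2I-2\tau\|\ricc_\ell\|_2^2-\frac m{2\tau}=-\frac{2\theta^2}\tau,
\]
and \eqref{W} follows with $C=W(1)$.
\end{proof}

\subsection*{Transport of divergence-free fields}

We return to the general assumption \eqref{stand}. Consider the operator
\[
\cD=\partial_\tau-\Delta-\nabla_{X-2\nabla\ell},
\]
acting on functions and on vector fields. For functions,
\[
(\partial_\tau-\Delta_X^*)(u\varphi)=u\,\cD\varphi.
\]
Hence, if $\varphi$ is bounded and $u\,\cD\varphi$ is integrable on $[\tau_1,\tau_2]\times M$, Proposition \ref{propcut} gives
\begin{equation}\label{diff}
\frac{d}{d\tau}\int_M\varphi u=\int_M(\cD\varphi)u\qquad\text{a.e.\ on }[\tau_1,\tau_2],
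\end{equation}
the left-hand side being the derivative of an absolutely continuous function.

\begin{proposition}\label{propY}
Suppose that $X$ is not a gradient. Then there are a constant $c\neq0$ and a bounded smooth family of vector fields $Y(\tau)$, $\tau\geq1$, with
\begin{align}
&\cD Y_i=A_{ij}Y_j,\qquad\diver(uY)=0,\label{Yeq}\\
&\frac d{d\tau}\|Y\|_2^2=-2\|\nabla Y\|_2^2,\label{energy}\\
&\int_Mg(X,Y)u=c\,e^{-\lambda\tau}.\label{pair}
\end{align}
In particular $\int_1^\infty\|\nabla Y\|_2^2\,d\tau<\infty$.
\end{proposition}

\begin{proof}
Since $X^\flat$ is not exact, by de Rham's theorem there is a smooth, compactly supported, divergence-free vector field $J_1$ with $c:=\int g(X,J_1)e^{2\lambda}\neq0$.

We solve $\cD Y_i=A_{ij}Y_j$ with $Y(1)=e^\lambda J_1/u(1,\cdot)$ and zero boundary values, on each domain of a smooth exhaustion of $M$. Because $A$ is skew-symmetric,
\begin{equation}\label{boch}
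\cD|Y|^2=-2|\nabla Y|^2.
\end{equation}
By the maximum principle these solutions are bounded by $\sup|Y(1)|$. By interior estimates a subsequence converges to a bounded smooth solution $Y$ on $[1,\infty)\times M$. Multiplying \eqref{boch} by $\eta_ku$ and integrating, we see that $u|\nabla Y|^2$ is integrable on $[1,T]\times M$ for every $T$. So \eqref{energy} follows from \eqref{diff}.

Set $J=e^{-\lambda\tau}uY$, so that $J(1)=J_1$. Then
\[
\partial_\tau J_i=\Delta J_i+\nabla_XJ_i+(\diver X)J_i-\lambda J_i+A_{ij}J_j.
\]
By \eqref{L}, this says that $\partial_\tau J=L^*J$, where $L^*$ is the formal adjoint of $L$.

We claim that $\int_M\alpha(J)$ is constant on $[1,T]$ whenever $\alpha(\tau)$ is a smooth family of $1$-forms with
\begin{equation}\label{back}
\partial_\tau\alpha=-L\alpha,\qquad|\alpha|\leq C(1+r).
\end{equation}
Indeed, \eqref{L} gives $(\partial_\tau+\Delta_X)|\alpha|^2=2|\nabla\alpha|^2+2\lambda|\alpha|^2$. For $\eta=\eta_k$ it follows that
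\begin{align*}
\frac d{d\tau}\int_M\eta^2|\alpha|^2u&=\int_M\Big(2\eta^2|\nabla\alpha|^2+\big(2\lambda\eta^2+\Delta_X\eta^2\big)|\alpha|^2+2g(\nabla\eta^2,\nabla|\alpha|^2)\Big)u\\
&\geq\int_M\eta^2|\nabla\alpha|^2u-C\|\alpha\|_2^2.
\end{align*}
By \eqref{mom}, $\|\alpha\|_2$ is bounded on $[1,T]$. Hence $u|\nabla\alpha|^2$ is integrable on $[1,T]\times M$. Now
\[
\frac d{d\tau}\int_M\eta\,\alpha(J)=\int_M\big(L(\eta\alpha)-\eta L\alpha\big)(J)=\int_M\big((\Delta_X\eta)\alpha+2\nabla_{\nabla\eta}\alpha\big)(J).
\]
Since $|J|\leq Cu$ on $[1,T]$, the right-hand side is at most $C\eps_k(\|\alpha\|_2+\|\nabla\alpha\|_2)$ in absolute value. Letting $k\to\infty$ proves the claim.

For $\varphi\in C_0^\infty(M)$, the family $\alpha=dP_{T-\tau}\varphi$ satisfies \eqref{back}, by \eqref{BE} and the identity $Ld=d\Delta_X$. The claim gives
\[
\int_Md\varphi(J(T))=\int_Md(P_{T-1}\varphi)(J_1)=0.
\]
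So $J(T)$ is divergence free, which completes the proof of \eqref{Yeq}. By \eqref{LX} and \eqref{stand}, the family $\alpha=e^{2\lambda\tau}X^\flat$ also satisfies \eqref{back}. This yields \eqref{pair}.
\end{proof}

The next lemma is where the divergence-free condition meets the entropy.

\begin{lemma}\label{lemgap}
Let $\lambda=0$ and let $Y$ be as in Proposition \ref{propY}. Then
\begin{equation}\label{gap}
\|Y\|_2^2\leq2\tau\|\nabla Y\|_2^2+2\theta\,\|Y\|_4^2\qquad\text{for a.e.\ }\tau\geq1,
\end{equation}
and
\begin{equation}\label{hyper}
\|Y(3\tau)\|_4\leq\|Y(\tau)\|_2\qquad\text{for all }\tau\geq1.
\end{equation}
In \eqref{hyper}, each norm is taken with respect to the heat kernel at the corresponding time.
\end{lemma}

\begin{proof}
Since $\diver Y=g(Y,\nabla\ell)$, the Ricci commutation identity gives
\[
\diver(u\,\nabla_YY)=\big(\nabla_iY_j\nabla_jY_i+\ricc_\ell(Y,Y)\big)u.
\]
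For almost every $\tau$, both $\|\nabla Y\|_2$ and $\|\ricc_\ell\|_2$ are finite. Multiplying by $\eta_k$, integrating and letting $k\to\infty$, we obtain
\[
\int_M\ricc_\ell(Y,Y)u\leq\|\nabla Y\|_2^2.
\]
By \eqref{theta} and the Cauchy--Schwarz inequality, the left-hand side is at least $\frac1{2\tau}\|Y\|_2^2-\frac\theta\tau\|Y\|_4^2$. This proves \eqref{gap}.

For \eqref{hyper}, fix $\tau_1\geq1$ and $\eps>0$, and set $h=(|Y|^2+\eps)^{1/2}$. By \eqref{boch} and Kato's inequality, $\cD h\leq0$. Let $p=1+\tau/\tau_1$ for $\tau\in[\tau_1,3\tau_1]$. Then
\[
\cD h^p\leq p'h^p\log h-\frac{4(p-1)}p|\nabla h^{p/2}|^2.
\]
Also $|\cD h^p|\leq C_\eps(1+|\nabla Y|^2)$, so that \eqref{diff} applies. With $N=\int h^pu$ we find
\[
p^2N\,\frac d{d\tau}\log\|h\|_p\leq p'\left(\int_Mh^p\log(h^p)\,u-N\log N\right)-4(p-1)\int_M|\nabla h^{p/2}|^2u.
\]
Since $\tau p'=p-1$, the right-hand side is nonpositive by \eqref{LSI}. As $p(\tau_1)=2$ and $p(3\tau_1)=4$, letting $\eps\to0$ gives \eqref{hyper}.
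\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}\label{sec4}

In each proof we suppose that $X$ is not a gradient, we take $Y$ and $c\neq0$ from Proposition \ref{propY}, and we write
\[
E(\tau)=\|Y\|_2^2,\qquad D(\tau)=\|\nabla Y\|_2^2.
\]

\begin{proof}[Proof of Theorem \ref{thmA}]
It suffices to prove \eqref{quant}. By \eqref{gam}, \eqref{mom} and Jensen's inequality, $\|X\|_2^2\leq C\tau^{2\gamma}$ for $\tau\geq1$. Then \eqref{pair} gives $c^2\leq E\,\|X\|_2^2$, that is,
\begin{equation}\label{lower}
\tau E(\tau)\geq C^{-1}\tau^{1-2\gamma}.
\end{equation}
On the other hand, by \eqref{energy}, \eqref{gap} and \eqref{hyper}, for almost every $\tau\geq3$ we have
\[
(\tau E)'=E-2\tau D\leq2\theta\,\|Y\|_4^2\leq\frac{6\theta}\tau\cdot\frac\tau3\,E\Big(\frac\tau3\Big).
\]
Hence $F(\tau)=\max_{1\leq s\leq\tau}sE(s)$ satisfies
\[
F(\tau)\leq F(3)+6\int_3^\tau\theta(s)F(s)\,\frac{ds}s.
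\]
Gronwall's lemma and the Cauchy--Schwarz inequality yield
\begin{equation}\label{upper}
\log\big(\tau E(\tau)\big)\leq C+6\int_3^\tau\theta\,\frac{ds}s\leq C+6\left(\log\tau\int_1^\tau\theta^2\,\frac{ds}s\right)^{1/2}.
\end{equation}
Comparing \eqref{lower} with \eqref{upper}, we obtain
\[
\int_1^\tau\theta^2\,\frac{ds}s\geq\frac{(1-2\gamma)^2}{36}\log\tau-C\qquad\text{for }\tau\geq3.
\]
Now \eqref{quant} follows from Proposition \ref{propW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $X$ is bounded, \eqref{pair} gives $E\geq E_0$ for a constant $E_0>0$. Apply \eqref{Poin} to $\varphi=|Y|^2$. As $Y$ is bounded, we get $\|Y\|_4^4\leq E^2+C\tau D$, and therefore
\[
\|Y\|_4^2\leq E+\frac{C\tau D}{2E_0}.
\]
Inserting this into \eqref{gap} and dividing by $E$, we find
\[
1\leq C\tau D+2\theta\,(1+C\tau D).
\]
It follows that $\theta\geq\frac12-C\tau D$. Since $\theta^2\geq\theta-\frac14$, we deduce $\theta^2\geq\frac14-C\tau D$. By Proposition \ref{propY}, $D$ is integrable on $[1,\infty)$. Hence
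\[
2\int_1^\tau\theta^2\,\frac{ds}s\geq\frac12\log\tau-C,
\]
and Proposition \ref{propW} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The curl of a gradient vanishes, so only the converse needs proof. Assume that $|A|\to0$ at infinity. In particular, $A$ is bounded.

The function $Q=S+|X|^2$ is integrable with respect to $u$, by \eqref{Ibound} and \eqref{mom}. We pair \eqref{ham} with $\eta_kuY$ and integrate by parts. Since $\diver(uY)=0$,
\begin{align*}
\lambda\int_M\eta_k\,g(X,Y)u={}&-\frac12\int_MQ\,g(\nabla\eta_k,Y)u+\int_MA_{ji}Y_i\nabla_j\eta_k\,u\\
&+\int_M\eta_kA_{ji}\big(\nabla_jY_i-Y_i\nabla_j\ell+X_jY_i\big)u.
\end{align*}
The first two terms on the right tend to zero as $k\to\infty$. Using \eqref{pair}, \eqref{Ibound} and the boundedness of $Y$ and $A$, we get, for almost every $\tau\geq1$,
\begin{equation}\label{last}
|\lambda c|\,e^{|\lambda|\tau}\leq C\big(1+\sqrt{D(\tau)}\big)+C\int_M|A||X|\,u.
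\end{equation}
Let $\eps>0$. Outside a compact set $|A|\leq\eps$, so $|A||X|\leq\eps|X|+C_\eps$ on $M$. By \eqref{stand} and \eqref{mom},
\[
\int_M|A||X|\,u\leq C\eps\,e^{|\lambda|\tau}+C_\eps,
\]
with $C$ independent of $\eps$. Since $D$ is integrable, there is a sequence $\tau_j\to\infty$ along which \eqref{last} holds and $D(\tau_j)\leq1$. Dividing by $e^{|\lambda|\tau_j}$ and letting $j\to\infty$ gives $|\lambda c|\leq C\eps$. As $\eps$ is arbitrary and $\lambda\neq0$, we conclude that $c=0$, a contradiction.
\end{proof}

\section{Further remarks}\label{sec5}

We first show that the hypotheses of the three theorems cannot be weakened. In each example $X$ is obtained by adding a Killing field to a gradient.

\begin{rem}
Let $(\erre^m,g,f)$, $m\geq3$, be the Bryant steady soliton. It has bounded curvature and its blow-down is a round cylinder, so its entropy is bounded below (see \cite{CMZ}). The orbits of $SO(m)$ are round spheres whose radius is comparable to $\sqrt r$ at infinity. If $K\neq0$ generates a rotation, then $X=\nabla f+K$ is a soliton field with $|X|\leq C(1+r)^{1/2}$, and it is not a gradient. Hence Theorem \ref{thmA} fails for $\gamma=\frac12$.
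\end{rem}

\begin{rem}
On the flat manifold $\mathbb{S}^1\times\erre^{m-1}$, the unit field tangent to the circle is a bounded steady soliton field and is not a gradient. The entropy is additive on products and vanishes on $\erre^{m-1}$. On the circle it is attained by the constant function when $\tau$ is large. Thus $\mu(g,\tau)=-\frac12\log\tau+O(1)$ as $\tau\to\infty$, and the coefficient in Theorem \ref{thmB} is optimal.
\end{rem}

\begin{rem}
On $\erre^m$, the field $X=\lambda x+Bx$, with $\lambda<0$ and $B\neq0$ a skew-symmetric matrix, is an expanding soliton field. It has linear growth and bounded curl, and it is not a gradient. Hence the decay of the curl is needed in Theorem \ref{thmC}.
\end{rem}

Theorem \ref{thmC} applies in particular when $X$ is the radial field of an asymptotically conical end, as in \cite{BC}. In that case $|X|\leq C(1+r)$ and $|dX^\flat|\to0$, whatever the topology of $M$ and the sign of its curvature.

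The steady results also give information on solitons that are already known to be gradient.

\begin{cor}
Let $(M,g,f)$ be a complete gradient steady Ricci soliton, and let $K$ be a Killing field which is not parallel. If $|K|\leq C(1+r)^\gamma$ for some $0\leq\gamma<\frac12$, then \eqref{quant} holds. If $K$ is bounded, then $\mu(g,\tau)\leq C'-\frac12\log\tau$ for all $\tau\geq1$.
\end{cor}

\begin{proof}
Since $\nabla f$ is bounded, the soliton field $X=\nabla f+K$ obeys the same growth bound as $K$. A Killing field which is a gradient is parallel, so $X$ is not a gradient. The conclusion follows from Theorems \ref{thmA} and \ref{thmB}.
\end{proof}

\end{document}
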